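# Local and global singularities of normal functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the hypersurface sections of large degree of a smooth projective variety of dimension $2n\ge 4$, we determine which local Hodge classes are singularities of germs of normal functions. They are exactly the singularities coming from the primitive Hodge classes of the ambient variety. This holds at arbitrarily singular members, on every resolution of the discriminant, and on general subfamilies whose dimension depends only on $n$. For hypersurfaces in projective space with finite stabilizer, we find the degree at which the singularity map passes from surjective to zero. We also prove Nori's connectivity theorem with a bounded number of parameters.

## Introduction

Let $S$ be a connected complex manifold, $j:S^*\to S$ the complement of a divisor, and $\mathbf H$ a polarizable variation of $\mathbf Q$-Hodge structure of weight $-1$ on $S^*$. For a point $0\in S$ with inclusion $i_0$, let $\mathrm{NF}(\mathbf H)_0$ be the group of germs at $0$ of normal functions with rational coefficients. Write $\mathrm{Hdg}(-)=\mathrm{Hom}_{\rm MHS}(\mathbf Q,-)$. The cohomology class, or *singularity*, of an admissible germ defines a map
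$$\mathrm{cl}_0:\mathrm{NF}(\mathbf H)_0^{\rm ad}\longrightarrow \mathrm{Hdg}\bigl(H^1i_0^*j_{!*}\mathbf H\bigr).\tag{0.1}$$
By work of Thomas [25], Green and Griffiths [10], and Brosnan, Fang, Nie and Pearlstein [3], the Hodge conjecture is equivalent to the existence of nonzero singularities for the normal functions of primitive Hodge classes. So one wants to know the image of (0.1).

In the normal crossing case, Saito [22] proved surjectivity for nilpotent orbits and for families of abelian varieties. He also showed that horizontality can make (0.1) vanish on a deformation of a nilpotent orbit. In his examples all the monodromy logarithms are equal and of rank one, and he left open what happens in the setting of [10], see [22, Remark 2.5]. Kerr and Pearlstein [15, §5] studied the obstruction further and gave evidence that it is harmless in that setting. They left the image, which is the component group of the Néron model up to torsion, undetermined. We compute it here.

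Let $X$ be a smooth connected complex projective variety of dimension $2n\ge4$, and $A$ a very ample line bundle. Set $L=A^{d}$ and $V=H^0(X,L)$. By a *family* we mean a holomorphic map $f:S\to V\setminus\{0\}$, $s\mapsto f_s$, such that $Y_s=\{f_s=0\}$ is smooth for $s\in S^*$. Nothing is assumed about $Y_0$. The *universal family* is the one with $S=V\setminus\{0\}$. Put
$$\mathbf H_s=H^{2n-1}(Y_s,\mathbf Q(n))/H^{2n-1}(X,\mathbf Q(n)),\qquad P=H^{2n}_{\rm prim}(X,\mathbf Q(n)).$$
Each $\zeta\in\mathrm{Hdg}(P)$ gives an admissible normal function $\nu_\zeta$, defined on all of $S^*$.

**Theorem 1.** *Set $k_n=(2n+1)\binom{4n+2}{2n}$. For $d\gg0$ there is a nonempty Zariski open set $\mathcal R$ of $k_n$-dimensional subspaces of $V$ with the following property. If the image of the differential $df_s$ contains a member of $\mathcal R$ for some $s\in S$, then at every point $0\in S$:*

(i) *Every germ of a normal function is admissible.*

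(ii) *Every such germ has the form $\nu_\zeta+\nu'$ with $\zeta\in\mathrm{Hdg}(P)$ and $\mathrm{cl}_0(\nu')=0$.*

*In particular, the image of $(0.1)$ is $\{\mathrm{cl}_0(\nu_\zeta)\mid\zeta\in \mathrm{Hdg}(P)\}$.*

The hypothesis holds if $f$ is submersive at one point. So the theorem applies to the universal family, to all embedded resolutions of its discriminant, and to all ramified covers. It also applies to the slices $f_0+T$ with $T\in\mathcal R$, whose dimension does not depend on $X$ or $d$.

For the universal family, let $E(Y_0)\subset H^{2n}(Y_0,\mathbf Q(n))$ be the kernel of the specialization map to a nearby smooth member.

**Corollary 1.** *For the universal family with $d\gg0$, the image of $(0.1)$ at $f_0$ is the subspace $\mathrm{Hdg}(P)|_{Y_0}$ of the target $\mathrm{Hdg}(E(Y_0))$. For every $X$ there are $Y_0$ with only ordinary double points at which $(0.1)$ is not surjective.*

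**Corollary 2.** *Assume $n=2$, or more generally that the Hodge conjecture holds in codimension $n-1$. Let $\mathrm{Alg}\subset\mathrm{Hdg}(P)$ be the space of primitive algebraic classes. Then $\zeta$ in Theorem 1 (ii) can be taken in $\mathrm{Alg}$. For the universal family with $d\gg0$, the maximum over all points $f_0$ of the rank of $(0.1)$ is $\dim\mathrm{Alg}$.*

Thus Saito's obstruction occurs for every $X$, and it is the only obstruction: a local Hodge class realized by a germ is realized by a global normal function. On a fourfold, every singularity of a transcendental germ is that of an algebraic cycle. The Hodge conjecture for a fourfold becomes a local existence statement, namely that at some point there are $\dim\mathrm{Hdg}(P)$ germs with independent singularities. We do not solve this existence problem, and we prove no new case of the Hodge conjecture.

For projective space we can treat all degrees.

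**Theorem 2.** *Consider the universal family of hypersurfaces of degree $d\ge3$ in $X=\mathbf P^{2n}$, $n\ge 2$.*

(i) *If $(n-1)d\ge 2n+2$, then $(0.1)$ vanishes at every point. The same holds for every family which is submersive somewhere.*

(ii) *If $(n-1)d\le 2n+1$, then $(0.1)$ is surjective at every $Y_0$ with finite stabilizer in $\mathrm{PGL}_{2n+1}$, whatever its singularities.*

Part (ii) includes quintic threefolds and cubic sevenfolds, whose variations are not of abelian type.

The bound $k_n$ comes from a vanishing theorem which also gives a new form of Nori's connectivity theorem. Here $X$ may have any dimension $m\ge3$, and $\mathcal Y\subset X\times S$ is the total space of the family.

**Theorem 3.** *For $d\gg0$, let $T\subset V$ be a general subspace of dimension $(m+1)\binom{3m-1}{m}$. Then for every $f_0\in V$ and every smooth morphism from a quasi-projective variety $S$ to $(f_0+T)\setminus\{0\}$,*
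$$H^i(X\times S,\mathcal Y;\mathbf Q)=0\quad\text{for } i\le 2m-2.$$

The theorems of Nori [17] and Otwinowska [18] bound the codimension of the base in $V$. Theorem 3 applies to general linear bases of bounded dimension. The same vanishing gives the Green–Voisin theorem over fields whose transcendence degree is bounded independently of $d$, see (2.6).

We use the infinitesimal method of Green [9], Voisin and Nori [17]. For the complete linear system, Proposition (1.4) is essentially contained in [17] and in Green and Müller-Stach [12]; see [2], [23] for $\mathcal D$-module versions. Theorem 2 (i) rests on Green's computation in [9]. The relation between singularities and infinitesimal invariants is also studied in [11]. The new steps are the passage from complex classes to rational Hodge classes at a singular member in (1.5), the vanishing with few parameters in (2.3), and the surjectivity throughout the complement of Green's range in (3.3–4).

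Section 1 reduces Theorem 1 to a vanishing statement and deduces the corollaries. Section 2 proves the vanishing and Theorem 3. Section 3 proves Theorem 2.

## 1. Horizontal sections and Hodge classes

**1.1. Normal functions.** Let $(\mathcal H,\nabla,F)$ be the filtered flat bundle of $\mathbf H$. A local section of $\mathcal H/F^0\mathcal H$ is *horizontal* if its lifts $v$ to $\mathcal H$ satisfy $\nabla v\in\Omega^1\otimes F^{-1}\mathcal H$. We use the same definition for variations of mixed Hodge structure. A normal function is a section of $(\mathcal H/F^0\mathcal H)_{\rm hor}/\mathbf H_{\mathbf Q}$, or equivalently an extension of $\mathbf Q$ by $\mathbf H$, see [4], [20].

We take $U$ in a fundamental system of neighborhoods of $0$ for which $U^*=U\cap S^*$ is connected and $\Gamma=\pi_1(U^*)$ is independent of $U$. Let $H$ be the $\mathbf Q$-vector space of multivalued flat sections of $\mathbf H$ on $U^*$. A normal function $\nu$ on $U^*$ lifts to a multivalued horizontal section $\tilde\nu$. Its class
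$$\mathrm{cl}_0(\nu)\in H^1(\Gamma,H)=H^1i_0^*\mathbf Rj_*\mathbf H$$
is represented by the cocycle $\gamma\mapsto\gamma\tilde\nu-\tilde\nu$. If $\nu$ is admissible, this class is a Hodge class in the subspace $H^1i_0^*j_{!*}\mathbf H$, see [3].

Admissibility is tested on maps $g:\Delta\to U$ with $g(\Delta^*)\subset U^*$, see [13], [20]. We may precompose $g$ with a ramified cover, so the monodromy on $\Delta^*$ may be assumed unipotent. Let $\widehat{\mathcal H}$ be the Deligne extension to $\Delta$. We will use the following criterion.

(1.1.1) *A normal function on $\Delta^*$ which is the image of a holomorphic section $v$ of $\widehat{\mathcal H}$ is admissible.*

Indeed, the local system of the extension is then $\mathbf H\oplus\mathbf Q$, so the relative monodromy filtration exists. Its Hodge filtration is the transform of the split one by the unipotent automorphism of $\widehat{\mathcal H}\oplus\mathcal O_\Delta$ defined by $v$, which is holomorphic at the origin.

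**1.2. The variation of the pair.** For a family $f$, the groups $H^{2n}(X,Y_s;\mathbf Q(n))$ form a variation of mixed Hodge structure $\mathbf E$ on $S^*$, with flat bundle $\mathcal E$. It is admissible with respect to $S$, being pulled back from a variation of geometric origin. There is an exact sequence
$$0\to\mathbf H\to\mathbf E\to P_{S^*}\to0.\tag{1.2.1}$$
Let $E$ be the space of multivalued flat sections of $\mathbf E$ on $U^*$, and let $e\mapsto\bar e$ be the projection to $P$.

If $e\in E_{\mathbf C}$ and $\bar e\in F^0P_{\mathbf C}$, then the class of $e$ in $\mathcal E/F^0\mathcal E$ lies in the subsheaf $\mathcal H/F^0\mathcal H$, and it is horizontal. When $e$ is rational and $\bar e=\zeta\in\mathrm{Hdg}(P)$, this class is a lift of $\nu_\zeta$. Up to sign, $\nu_\zeta$ is the pull-back of (1.2.1) by $\zeta:\mathbf Q\to P$, so it is admissible.

Set
$$K=\mathrm{Im}(E^\Gamma\to P)=\mathrm{Im}\bigl(H^0i_0^*\mathbf Rj_*\mathbf E\to H^0i_0^*\mathbf Rj_*P_{S^*}\bigr).$$
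An admissible variation is a mixed Hodge module extendable to $S$ ([19, 3.27]), so the last map is a morphism of mixed Hodge structures. Hence
$$K\text{ is a Hodge substructure of }P.\tag{1.2.2}$$
For $\zeta\in\mathrm{Hdg}(P)$, we have $\mathrm{cl}_0(\nu_\zeta)=0$ if and only if $\zeta\in K$. Moreover,
$$\zeta|_{Y_0}=0\ \Longrightarrow\ \zeta\in K.\tag{1.2.3}$$
Indeed, such a $\zeta$ lifts to $H^{2n}(X,Y_0)$. By proper base change, this lift extends to a section of $\mathbf E$ over a small $U^*$.

**1.3. Forms on the pair.** In this paragraph $X$ has arbitrary dimension $m$. Where $\mathcal Y$ is smooth, put
$$\Omega^a_{\rm rel}=\mathrm{Ker}(\Omega^a_{X\times S}\to\Omega^a_{\mathcal Y})=\Omega^a_{X\times S}(\log\mathcal Y)(-\mathcal Y).$$
Let $\Sigma$ be the bundle of differential operators of order $\le1$ on $L$. It is an extension of the tangent bundle $\Theta_X$ by $\mathcal O_X$. For $s\in S$ and $T=T_sS$, consider
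$$\Sigma\oplus(T\otimes\mathcal O_X)\to L,\qquad (D,v)\mapsto Df_s+df_s(v).\tag{1.3.1}$$
This map is surjective exactly when $\mathcal Y$ is smooth along $Y_s$. In that case the symbol identifies its kernel $G_s$ with the restriction of $\Theta_{X\times S}(-\log\mathcal Y)$ to $X\times\{s\}$. Thus
$$B^a_s:=\Omega^a_{\rm rel}|_{X\times\{s\}}=\textstyle\bigwedge^aG_s^\vee\otimes L^{-1}.\tag{1.3.2}$$

For $m=2n$ we consider the following condition on a point $s\in S^*$:
$$H^b(X,B^a_s)=0\quad\text{whenever } a\ge n\text{ and }a+b\in\{2n,2n+1\}.\tag{1.3.3}$$
By semicontinuity, if it holds at one point of $S^*$, it holds outside a proper analytic subset.

**1.4. Proposition.** *Assume $(1.3.3)$ holds at some point of $S^*$. Then the natural map*
$$\mathbf E_{\mathbf C}\to(\mathcal E/F^0\mathcal E)_{\rm hor}$$
*is an isomorphism of sheaves on $S^*$.*

*Proof.* Let $s$ satisfy (1.3.3), and fix $a\ge n$. The sequence
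$$0\to T^\vee\otimes\mathcal O_X\to G_s^\vee\to\Omega^1_X(\log Y_s)\to0$$
gives a filtration of $B^a_s$ with graded pieces $\bigwedge^iT^\vee\otimes\Omega_X^{a-i}(\log Y_s)(-Y_s)$. Its spectral sequence is
$$E_1^{i,q}=\textstyle\bigwedge^iT^\vee\otimes\mathrm{Gr}_F^{a-i}H^{a+q}(X,Y_s;\mathbf C)\ \Longrightarrow\ H^{i+q}(X,B^a_s).$$
The differential $d_1$ is the graded Gauss–Manin connection, by the construction of the latter in [14].

The rows with $a+q<2n$ vanish by the weak Lefschetz theorem. Therefore $E_2^{i,2n-a}=E_\infty^{i,2n-a}$ for $i=0,1$, and these groups vanish by (1.3.3). Taking the Tate twist into account, this says that for all $p=a-n\ge0$ the complex
$$0\to\mathrm{Gr}_F^p\mathcal E\to\Omega^1\otimes\mathrm{Gr}_F^{p-1}\mathcal E\to\Omega^2\otimes\mathrm{Gr}_F^{p-2}\mathcal E$$
is exact on the fibers at $s$. Hence it is exact near $s$. By descending induction on $p$, so is
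$$0\to F^0\mathcal E\xrightarrow{\nabla}\Omega^1\otimes F^{-1}\mathcal E\xrightarrow{\nabla}\Omega^2\otimes F^{-2}\mathcal E.$$

Exactness at the first term says that no nonzero flat section lies in $F^0\mathcal E$. If $v$ lifts a horizontal section, then $\nabla v$ is a closed section of $\Omega^1\otimes F^{-1}\mathcal E$. So $\nabla v=\nabla w$ locally with $w\in F^0\mathcal E$, and $v-w$ is flat. This proves the assertion near $s$.

Every ball in $S^*$ contains such a point $s$, and a flat section near $s$ extends over the ball. The assertion follows everywhere by the identity theorem. ∎

**1.5. Theorem.** *Assume $(1.3.3)$ holds at some point of $S^*$. Then assertions* (i) *and* (ii) *of Theorem 1 hold at every point $0\in S$.*

*Proof.* Let $\nu$ be a normal function on $U^*$, with lift $\tilde\nu$. By Proposition (1.4) there is a unique $e\in E_{\mathbf C}$ whose class in $\mathcal E/F^0\mathcal E$ is $\tilde\nu$. Since $\tilde\nu$ takes values in $\mathcal H/F^0\mathcal H$, we have $\bar e\in F^0P_{\mathbf C}$. By uniqueness,
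$$\gamma e-e=\gamma\tilde\nu-\tilde\nu\in H\qquad(\gamma\in\Gamma).$$

Choose a $\mathbf Q$-linear retraction $\rho:\mathbf C\to\mathbf Q$, and set $e_1=(\mathrm{id}\otimes\rho)(e)\in E$. As the cocycle above is rational, $\gamma e_1-e_1=\gamma e-e$. Thus
$$e=e_1+e_2\quad\text{with}\quad e_1\in E,\quad e_2\in (E^\Gamma)_{\mathbf C}.$$

By (1.2.2) and polarizability, $P=K'\oplus K$ as Hodge structures. After moving an element of $E^\Gamma$ from $e_1$ to $e_2$, we may assume $\bar e_1\in K'$. Then $\bar e_1$ and $\bar e_2$ are the components of $\bar e$ in $K'_{\mathbf C}\oplus K_{\mathbf C}$. So both belong to $F^0P_{\mathbf C}$.

It follows that $\zeta:=\bar e_1$ is a rational Hodge class, and that $e_1$ gives a lift of $\nu_\zeta$. The difference $\nu'=\nu-\nu_\zeta$ has the single-valued lift defined by $e_2$. Hence $\mathrm{cl}_0(\nu')=0$, which proves (ii).

For (i) it is enough to show that $\nu'$ is admissible. Pull back to a disk as in (1.1). The invariant flat section $e_2$ is a holomorphic section of the Deligne extension $\widehat{\mathcal E}$. Since $\mathbf E$ is admissible, $F^0\widehat{\mathcal E}\to F^0P_{\mathbf C}\otimes\mathcal O_\Delta$ is surjective. Let $w$ be a section of $F^0\widehat{\mathcal E}$ lifting $\bar e_2$. Then $e_2-w$ is a holomorphic section of $\widehat{\mathcal H}$ lifting $\nu'$, and (1.1.1) applies. ∎

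Theorem 1 follows from this in (2.4). We now deduce its corollaries.

**1.6. Proof of Corollary 1.** For $d\gg0$ the vanishing cycles of a Lefschetz pencil are nonzero ([7, XVIII, 6.4]). Under this hypothesis there is an isomorphism of mixed Hodge structures
$$H^1i_0^*j_{!*}\mathbf H\cong E(Y_0)$$
which sends $\mathrm{cl}_0(\nu_\zeta)$ to $\pm\zeta|_{Y_0}$. See [3], and [21, (0.3), (1.1.1)]. Those references work on $|L|$ and use all of $H^{2n-1}(Y_s)$. This makes no difference, since $V\setminus\{0\}\to|L|$ is locally a product and a constant summand contributes nothing to $H^1i_0^*j_{!*}$. So the first assertion follows from Theorem 1.

For the second, take general $a_1,\dots,a_n\in H^0(X,A)$ and $b_1,\dots,b_n\in H^0(X,A^{d-1})$, and put $f_0=\sum a_ib_i$. By Bertini's theorem, $Y_0$ is singular exactly at the common zeros of all the $a_i$ and $b_i$. These zeros exist, and the $a_i,b_i$ are local coordinates there, so they are ordinary double points. The hypersurface $Y_0$ contains
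$$Z=\{a_1=\dots=a_n=0\},\qquad Z'=\{b_1=a_2=\dots=a_n=0\}.$$

The class $[Z']-(d-1)[Z]$ vanishes in $H_{2n}(X)$. At a double point $x$, the subvarieties $Z$ and $Z'$ are cones over linear spaces in the two rulings of a quadric. Their classes in $H_{2n}(Y_0,Y_0\setminus\{x\};\mathbf Q)\cong\mathbf Q$ are therefore nonzero and opposite. So $[Z']-(d-1)[Z]\ne0$ in $H_{2n}(Y_0)$, and dually $H^{2n}(X)\to H^{2n}(Y_0)$ is not surjective.

For smooth $Y_s$, the map $H^{2n}(X)\to H^{2n}(Y_s)$ is surjective by the hard Lefschetz theorem, with kernel $P$. Hence $P\to E(Y_0)$ is not surjective. Finally, $E(Y_0)$ is a quotient of the direct sum of the vanishing cohomology groups at the double points, so it has type $(0,0)$, see [21, Proposition 1 and Theorem 3]. Thus (0.1) is not surjective. ∎

**1.7. Proof of Corollary 2.** The intersection form is definite on $\mathrm{Hdg}(P)$, so $\mathrm{Hdg}(P)=\mathrm{Alg}\oplus\mathrm{Alg}^\perp$. By the hypothesis, the primitive component of an algebraic class of codimension $n$ is algebraic. So every $\zeta\in\mathrm{Alg}^\perp$ is orthogonal to all algebraic classes.

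We claim that $\zeta|_{Y_0}=0$ for such $\zeta$, by the argument of [25] and [21, 1.2]. Let $\widetilde Y_0$ be the disjoint union of resolutions of the components of $Y_0$. If $\zeta|_{Y_0}\neq0$, then the pull-back of $\zeta$ to $\widetilde Y_0$ is nonzero ([6, III, 8.2.7]). It pairs nontrivially with a Hodge class of codimension $n-1$ on $\widetilde Y_0$. That class is algebraic, and its image in $X$ is an algebraic class not orthogonal to $\zeta$. This contradiction proves the claim.

By (1.2.3) we get $\mathrm{cl}_0(\nu_\zeta)=0$ for $\zeta\in\mathrm{Alg}^\perp$. This proves the first assertion, and shows that the rank of (0.1) is at most $\dim\mathrm{Alg}$.

Now choose finitely many $n$-dimensional subvarieties whose classes span the algebraic classes. For $d\gg0$ some $Y_0$ contains all of them. Then $\mathrm{Alg}\to H^{2n}(Y_0)$ is injective, because the intersection form is definite on $\mathrm{Alg}$. By Corollary 1 the bound is attained at $Y_0$. ∎

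**1.8. Remark.** Theorem 1 also determines the singularities with integral coefficients, which form the component group considered in [15, §5]. Translating a lift $\tilde\nu$ by an element of $H$ changes its cocycle by an arbitrary rational coboundary. So a class in $H^1(\Gamma,H_{\mathbf Z})$ comes from an integral normal function if and only if its image in $H^1(\Gamma,H)$ lies in the image of (0.1).

## 2. Connectivity with few parameters

In this section $X$ has dimension $m\geq 3$, and $c\ge1$ is an integer.

**2.1. Rich linear systems.** Let $T\to V$ be a linear map whose image generates $L$, and put $M_T=\mathrm{Ker}(T\otimes\mathcal O_X\to L)$. We call the map *$c$-rich* if
$$H^q\bigl(X,\Omega_X^p\otimes L\otimes\textstyle\bigwedge^iM_T\bigr)=0\quad\text{for all }p\ge0,\ q\ge1,\ 0\le i\le q+c.\tag{2.1.1}$$

This is a Zariski open condition on $\mathrm{Hom}(T,V)$, by semicontinuity. It depends only on the image of $T$, since the kernel of $T\to V$ adds a trivial summand to $M_T$. It also passes from a subspace $T'$ to any larger subspace $T$, in view of
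$$0\to M_{T'}\to M_T\to(T/T')\otimes\mathcal O_X\to0.$$
Note that the condition does not involve a choice of hypersurface.

**2.2. Lemma.** *If $df_s:T_sS\to V$ is $c$-rich, then $H^b(X,B^a_s)=0$ for $b<m$ and $a+b\le m+c$.*

*Proof.* Put $T=T_sS$ and $q=m-b$, so that $q\ge1$ and $a\le q+c$. By (1.3.2) and Serre duality, the group is dual to $H^q(X,\omega_X\otimes L\otimes\bigwedge^aG_s)$. Since $T$ generates $L$, there is an exact sequence
$$0\to M_T\to G_s\to\Sigma\to0.$$
As $\Sigma$ is an extension of $\Theta_X$ by $\mathcal O_X$, the bundle $\omega_X\otimes\bigwedge^aG_s$ has a filtration with graded pieces of the form $\Omega_X^p\otimes\bigwedge^iM_T$, $i\le a$. Now apply (2.1.1). ∎

**2.3. Proposition.** *Set $k=(m+1)\binom{2m+c+1}{m}$. For $d\gg0$, a general $k$-dimensional subspace of $V$ is $c$-rich.*

*Proof.* By openness it is enough to construct one $c$-rich map from a $k$-dimensional space, injective or not. Put $r=m+c+1$ and write $d=re+e'$ with $0\le e'<r$. Choose $x_0,\dots,x_m\in H^0(X,A)$ without common zeros. They define a finite morphism
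$$\phi=(x_0^e:\dots:x_m^e):X\to\mathbf P^m,\qquad L=\phi^*\mathcal O(r)\otimes A^{e'}.$$

Let $T_1=H^0(\mathbf P^m,\mathcal O(r))$. Let $T_2=\mathbf C^{m+1}$, mapped to $H^0(X,A^{e'})$ by the sections $x_i^{e'}$. Set
$$M_1=\mathrm{Ker}(T_1\otimes\mathcal O_{\mathbf P^m}\to\mathcal O(r)),\qquad M_2=\mathrm{Ker}(T_2\otimes\mathcal O_X\to A^{e'}).$$
The space $T=T_1\otimes T_2$ has dimension $k$. It maps to $V$ by multiplication and generates $L$. Factoring the evaluation map through $T_1\otimes A^{e'}$ gives
$$0\to T_1\otimes M_2\to M_T\to\phi^*M_1\otimes A^{e'}\to0.$$
So $\Omega^p_X\otimes L\otimes\bigwedge^iM_T$ has a filtration with graded pieces
$$\mathcal F\otimes\phi^*\bigl(\textstyle\bigwedge^lM_1\otimes\mathcal O(r)\bigr),\qquad \mathcal F=\Omega_X^p\otimes\bigwedge^{i-l}(T_1\otimes M_2)\otimes A^{(l+1)e'},\qquad 0\le l\le i.$$

We may assume $q\le m$, so $i\le m+c$. As also $e'<r$, the bundles $\mathcal F$ belong to a finite list which does not depend on $e$. By Serre vanishing, for $e\gg0$ all of them satisfy
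$$H^q(X,\mathcal F\otimes A^{e(m+1-q)})=0\qquad(1\le q\le m).$$
This says that $\phi_*\mathcal F$ is $(m+1)$-regular on $\mathbf P^m$ in the sense of Castelnuovo and Mumford.

The defining sequence of $M_1$ shows that $M_1$ is $1$-regular. Regularity is subadditive under tensor products with vector bundles ([16, 1.8.9]), and $\bigwedge^lM_1$ is a direct summand of $M_1^{\otimes l}$. Hence $\phi_*\mathcal F\otimes\bigwedge^lM_1$ is $(m+1+l)$-regular. Therefore
$$H^q\bigl(\mathbf P^m,\phi_*\mathcal F\otimes\textstyle\bigwedge^lM_1\otimes\mathcal O(r)\bigr)=0\quad\text{if } q\ge1\text{ and } r\ge m+1+l-q.$$
The last inequality holds because $l\le i\le q+c$. Since $\phi$ is finite, (2.1.1) follows. ∎

**2.4. Proof of Theorem 1.** Take $m=2n$ and $c=1$, so that $k=k_n$. Let $\mathcal R$ be the set of $1$-rich subspaces of dimension $k_n$. It is Zariski open, and nonempty for $d\gg0$ by (2.3).

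Under the hypothesis of the theorem, $df_s$ is $1$-rich for some $s\in S$. By openness we may take $s\in S^*$. If $a\ge n\ge2$ and $a+b\le 2n+1$, then $b<2n$. So Lemma (2.2) gives (1.3.3), and Theorem (1.5) applies. ∎

**2.5. Proof of Theorem 3.** Take $c=m-2$. By (2.3) the subspace $T$ is $c$-rich. In particular it generates $L$, so $\mathcal Y$ is smooth. Let $\mathrm{pr}:X\times S\to S$ be the projection. Lemma (2.2) and base change give
$$R^b\mathrm{pr}_*\Omega^a_{\rm rel}=0\quad\text{for } b<m,\ a+b\le2m-2.$$

The rest is Nori's argument ([17], see also [26, Chapter 8]). Fix $i\le2m-2$ and set $a=i-m+1$. The vanishing above implies $\mathbb H^i(X\times S,\Omega^{\ge a}_{\rm rel})=0$. The image of this group in $H^i(X\times S,\mathcal Y;\mathbf C)$ contains $F^a$, as one sees by restricting logarithmic forms from a compactification. So every Hodge type $(p,q)$ occurring in $H^i(X\times S,\mathcal Y)$ has $p,q\le i-m$.

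On the other hand, $X\times S$ and $\mathcal Y$ are smooth, so the weights of this group are at least $i-1$. If the group were nonzero, we would get $i-1\le2(i-m)$, that is, $i\ge2m-1$. ∎

**2.6. Remark.** Let $X=\mathbf P^{2n}$ and $d\gg0$. Choose $T\in\mathcal R$ and an arbitrary $f_0\in V$, both defined over $\overline{\mathbf Q}$. A $\overline{\mathbf Q}$-generic member of $f_0+T$ is smooth, and is defined over a field of transcendence degree $k_n$. Its Abel–Jacobi map in codimension $n$ has torsion image.

To see this, spread a homologically trivial cycle over a smooth irreducible variety $S^*$ dominating $f_0+T$. Condition (1.3.3) holds at a general point, and $\mathbf E=\mathbf H$. As in (1.5), the normal function of the cycle lifts to a flat section $e_1+e_2$, with $e_1$ rational and $e_2$ invariant under $\pi_1(S^*)$.

By the theorem of the fixed part [6, II], the invariant sections form a constant Hodge structure of weight $-1$. Its $F^0$ vanishes by Proposition (1.4), so the whole structure is zero. Hence $e_2=0$, and the normal function is torsion.

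## 3. Hypersurfaces in projective space

In this section $X=\mathbf P^{2n}$. Then $P=0$ and $\mathbf H_s=H^{2n-1}(Y_s,\mathbf Q(n))$.

**3.1. Koszul homology.** Here $\Sigma=\mathcal O(1)^{2n+1}$, and its map to $L=\mathcal O(d)$ in (1.3.1) is given by the partial derivatives of $f_s$. Assume (1.3.1) is surjective, and let $W$ be its source. Let $\mathbf g$ be the sequence of forms consisting of the partial derivatives of $f_s$ and the images in $V$ of a basis of $T_sS$. Write $H_i(\mathbf g)_e$ for the degree $e$ part of its Koszul homology over the polynomial ring.

There is an exact sequence
$$0\to\textstyle\bigwedge^aG_s\to\bigwedge^aW\to\bigwedge^{a-1}W(d)\to\dots\to\mathcal O(ad)\to0.$$
Twist it by $\omega_X\otimes L=\mathcal O(d-2n-1)$. All terms except the first become sums of line bundles of degree $>-2n-1$, so they have no higher cohomology. Taking global sections and using Serre duality, we get
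$$H^{2n+i-a}(X,B_s^a)^\vee\cong H_i(\mathbf g)_{(a+1)d-2n-1}\qquad(0\le i\le a).\tag{3.1.1}$$

**3.2. Proof of Theorem 2 (i).** Take $s\in S^*$ with $df_s$ surjective. For $a\ge n$, the hypothesis gives
$$e:=(a+1)d-2n-1\ge2d+1.$$
We may assume that $\mathbf g$ contains a basis $\mathbf g_0$ of $V$. Then $H_0(\mathbf g')_{u}=0$ for all $u\ge d$ and every subsequence $\mathbf g'$ containing $\mathbf g_0$.

The bundle $M_V$ is $1$-regular, so $\bigwedge^2M_V$ is $2$-regular. As in [9], it follows that
$$H_1(\mathbf g_0)_e=H^1\bigl(X,\textstyle\bigwedge^2M_V(e-2d)\bigr)=0.$$
Now adjoin the remaining forms $y$ of $\mathbf g$ one at a time. They have degree $d-1$ or $d$, and there are exact sequences
$$H_1(\mathbf g')_e\to H_1(\mathbf g',y)_e\to H_0(\mathbf g')_{e-\deg y}=0.$$
Thus $H_0(\mathbf g)_e=H_1(\mathbf g)_e=0$. By (3.1.1) this is condition (1.3.3). Since $P=0$, Theorem (1.5) shows that (0.1) vanishes. ∎

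For part (ii) we need a criterion for the existence of normal functions. The admissibility argument in its proof is of the kind used in [8].

**3.3. Proposition.** *Let $\pi:\mathcal Y\to S$ be an algebraic family of hypersurfaces in $\mathbf P^{2n}$ with $\mathcal Y$ smooth, and let $S^*$ be the locus of smooth members. Assume that for all sufficiently small balls $U$ around $0$,*
$$H^{2n-a}(\mathcal Y_U,\Omega^a_{\mathcal Y})=0\qquad(0\le a<n).$$
*Then every element of $H^1i_0^*j_{!*}\mathbf H$ is the class of a germ of an admissible normal function.*

*Proof.* Let $\alpha$ be such an element. By the decomposition theorem [1], $j_{!*}\mathbf H[1-2n]$ is a direct summand of $\mathbf R\pi_*\mathbf Q(n)$. So for small $U$ there is a class $\tilde\alpha\in H^{2n}(\mathcal Y_U,\mathbf Q(n))$ which vanishes on the smooth fibers, and whose Leray component in $H^1(U^*,\mathbf H)$ is $\alpha$. The hypothesis gives $\mathbb H^{2n}(\mathcal Y_U,\Omega^{<n})=0$. Hence $\tilde\alpha$ lifts to a class
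$$\omega\in\mathbb H^{2n}(\mathcal Y_U,\Omega^{\ge n}).$$

The manifold $U^*$ is Stein. Filtering forms by their degree along the base gives a spectral sequence
$$E_1^{i,q}=\Gamma\bigl(U^*,\Omega^i\otimes F^{n-i}(R^q\pi_*\mathbf C\otimes\mathcal O)\bigr)\ \Longrightarrow\ \mathbb H^{i+q}(\mathcal Y_{U^*},\Omega^{\ge n}),$$
with $d_1=\nabla$, see [14]. The image of $\omega$ in $E_1^{0,2n}$ is zero, because $\tilde\alpha$ vanishes on the fibers. So $\omega$ has a class in $E_\infty^{1,2n-1}\subset E_2^{1,2n-1}$. Represent it by a closed form
$$\eta\in\Gamma(U^*,\Omega^1\otimes F^{-1}\mathcal H).$$

The de Rham class of $\eta$ is $\pm\alpha$, which is rational. Hence $\eta$ has a multivalued primitive $v$ with $\gamma v-v\in H$ for all $\gamma\in\Gamma$. Then $v$ defines a normal function $\nu$ with class $\pm\alpha$.

It remains to check admissibility. Let $g:\Delta\to U$ be as in (1.1). After a ramified base change, the pulled-back family has a projective semistable model $\mathcal Y'\to\Delta$, with central fiber $Y_0'$ and a morphism to $\mathcal Y_U$. Pull $\omega$ back to $\mathbb H^{2n}(\mathcal Y',\Omega^{\ge n}(\log Y_0'))$.

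By [24], the direct images of the truncated relative logarithmic de Rham complex are the Hodge subbundles of the Deligne extensions. In particular they are locally free. So the construction above can be repeated over $\Delta$ with logarithmic forms, and it gives
$$\eta'\in\Gamma\bigl(\Delta,\tfrac{dt}{t}\otimes F^{-1}\widehat{\mathcal H}\bigr).$$
By functoriality, $g^*\eta$ and $\eta'$ have the same class in $E_2^{1,2n-1}$ over $\Delta^*$. That is, $g^*\eta=\eta'+\nabla w$ with $w\in\Gamma(\Delta^*,F^0\mathcal H)$. So $v'=g^*v-w$ lifts $g^*\nu$ and satisfies $\nabla v'=\eta'$.

The pull-back of $\tilde\alpha$ to $\mathcal Y'$ vanishes on the general fiber. By the Clemens–Schmid sequence [5], it vanishes on $\mathcal Y'\setminus Y_0'$. Hence $g^*\nu$ has zero class in $H^1(\Delta^*,\mathbf H)$. After subtracting a rational flat section, we may assume that $v'$ is single-valued.

Choose a frame of $\widehat{\mathcal H}$ in which $\nabla=d+N\,dt/t$ with $N$ constant and nilpotent, and write $v'=\sum_{l\in\mathbf Z}v_lt^l$. Since $\nabla v'$ has a logarithmic pole, $(l+N)v_l=0$ for $l<0$. So $v_l=0$ for $l<0$, and $v'$ is a holomorphic section of $\widehat{\mathcal H}$. Now (1.1.1) applies. ∎

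**3.4. Proof of Theorem 2 (ii).** Since the stabilizer is finite, the forms $x_i\,\partial f_0/\partial x_l$ are linearly independent. Choose a complement $T\subset V$ to their span. The map
$$\mathrm{GL}_{2n+1}\times(f_0+T)\to V$$
is a local isomorphism at $(1,f_0)$. So near $f_0$ the universal variation is pulled back from the slice $f_0+T$ by a smooth projection, and it is enough to treat the slice.

For the slice, (1.3.1) is surjective at $f_0$, because it is surjective on global sections. Thus the total space is smooth over a Zariski neighborhood of $f_0$.

By the choice of $T$, the sequence $\mathbf g$ at $f_0$ has no nonzero syzygy of degree $d$. It then has none of lower degree either. Hence $H_1(\mathbf g)_e=0$ for $e\le d$. For $1\le a\le n-1$, the hypothesis gives
$$(a+1)d-2n-1\le nd-2n-1\le d.$$
So (3.1.1) yields $H^{2n+1-a}(X,B^a_0)=0$. This also holds for $a=0$, for dimension reasons. By base change, for all small balls $U$,
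$$H^{2n+1-a}(X\times U,\Omega^a_{\rm rel})=0\qquad(0\le a<n).$$

We also have $H^{2n-a}(X\times U,\Omega^a)=0$ for $a<n$, since $U$ is Stein and $H^b(\mathbf P^{2n},\Omega^p)=0$ for $b>p$. The exact sequence
$$0\to\Omega^a_{\rm rel}\to\Omega^a_{X\times U}\to\Omega^a_{\mathcal Y}\to0$$
now gives the hypothesis of Proposition (3.3), and the theorem follows. ∎

**3.5. Remarks.** (i) The pairs $(n,d)$ in Theorem 2 (ii) are $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$ and $(4,3)$. The change of behavior is already visible for a general threefold of degree $d$ in $\mathbf P^4$ containing a plane, where the target of (0.1) is nonzero by the computation in (1.6). For $d=5$ the threefold is not uniruled, so its stabilizer is finite and (0.1) is surjective. For $d\ge6$ the map is zero.

(ii) Theorem 2 (i) gives geometric examples in the normal crossing setting of [22], with monodromy logarithms of higher rank. Let $Y_0$ have at least two singular points, all of them ordinary double points, with vanishing cycles $\delta_1,\dots,\delta_r$. Near $f_0$ the discriminant has $r$ smooth branches with distinct tangent hyperplanes.

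Blow up $f_0$, and take a general point of the intersection of the exceptional divisor with the first branch. Up to a common sign, the two monodromy logarithms there are
$$N_1=\langle\,\cdot\,,\delta_1\rangle\delta_1,\qquad N_2=\sum_i\langle\,\cdot\,,\delta_i\rangle\delta_i.$$
We have $N_1N_2=0$ and $\mathrm{Ker}\,N_2\subset\mathrm{Ker}\,N_1$. By [22, (1.1.1)], the local intersection cohomology is $(\mathrm{Im}\,N_1\oplus\mathrm{Im}\,N_2)/\mathrm{Im}(N_1,N_2)\cong\mathbf Q$, of type $(0,0)$. For $(n-1)d\ge2n+2$, no nonzero element of it comes from a normal function.
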